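\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EI}{\mathrm{EI}}

\title{Optimal Search on Analytic Landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.} I determine how quickly exact evaluations can find the maximum of an analytic Gaussian process on a $d$-dimensional cube. For the Gaussian (squared exponential) kernel, the least expected regret after $n$ evaluations is $\exp(-\Theta(n^{1+1/d}\log n))$. For rational quadratic kernels it is $\exp(-\Theta(n^{1+1/d}))$. The classical expected improvement rule attains both rates in every dimension. The proof combines the Ohsawa--Takegoshi extension theorem with a bound on the probability of near ties among critical values. Typical regret is far smaller than expected regret: when the maximum is interior, the best almost sure rate is doubly exponential.

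\medskip
\noindent\textsc{Keywords.} Bayesian optimization, expected improvement, Gaussian kernel, average-case complexity.

\section{Introduction}

\begin{quote}\footnotesize
In other words, the noise free problem is significantly easier, statistically speaking, than the noisy case.

---de Freitas, Smola and Zoghi (2012).
\end{quote}

This paper asks how easy the noise-free problem is. A searcher faces a function drawn from a known Gaussian process and evaluates it exactly at $n$ points, each chosen in light of the earlier values. Her \emph{regret} is the gap between the maximum of the function and the best value she has seen. How small can she make its expectation, and with which rule?

Consider an engineer who tunes a design with a deterministic simulator, each run of which is expensive. A standard procedure is to place a prior with the Gaussian kernel $e^{-|x-y|^2/2}$ on the output, and to run next the design with the largest \emph{expected improvement} over the best one so far (Jones, Schonlau and Welch, 1998). This procedure is known to converge on almost every draw from the prior. To my knowledge, no rate of convergence on such draws has been proved for it in more than one dimension, and the best expected regret over all rules has not been identified in any dimension.

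I answer both questions. For the Gaussian kernel on a $d$-dimensional cube, the least expected regret is
\[
\exp\big(-\Theta(n^{1+1/d}\log n)\big),
\]
and expected improvement attains this rate. The decay is faster than exponential in every dimension. For comparison, de Freitas, Smola and Zoghi (2012) obtain $\exp(-\tau n/(\log n)^{d/4})$ at a fixed confidence level.

The rate has a simple reading. With $n$ well-placed evaluations, the searcher knows the whole function to a precision of $s=\exp(-\Theta(n^{1/d}\log n))$. With probability roughly $s^n$, every observation is smaller than this precision, and she has no indication of where the maximum lies. Such \emph{flat landscapes} give the lower bound. The substance of the paper is that nothing else does more damage, up to a constant in the exponent.

This requires control of very unlikely events. An analysis based on a unique, nondegenerate peak is of no use at probability $s^n$, since landscapes with many almost equal peaks, or with long ridges, are far more likely than that. I do not classify these shapes. I show instead that a long search at any precision leaves behind many nearly critical points with nearly tied values. Analyticity forces a fixed fraction of these values to be far from redundant under the prior, and many ties among such values are improbable.

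\section{Literature}

Search guided by a Gaussian prior goes back to Kushner (1964), and expected improvement to Mockus, Tiesis and \v{Z}ilinskas (1978). Vazquez and Bect (2010) prove convergence of the rule under a condition that excludes the Gaussian kernel. Bect, Bachoc and Ginsbourger (2019) prove almost sure convergence for continuous Gaussian processes, without a rate. Yarotsky (2013a) shows that with the Gaussian kernel the rule can fail on a smooth function. Yarotsky (2013b) proves exponential convergence when $d=1$ and the function is analytic in a large enough domain. That argument uses the convergence of interpolation for arbitrary distinct nodes, a property that is lost when $d\ge2$.

The closest result on fast rates is the bound of de Freitas, Smola and Zoghi (2012) quoted above. It concerns a branch-and-bound rule, and its constants depend on the shape of the realized function at its peak. Bull (2011) and Iwazaki (2025) bound worst-case regret over a ball of the reproducing kernel Hilbert space. That is a different criterion, and sample paths almost surely lie outside this space.

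Finding the least expected regret is the problem of the average-case complexity of global optimization, raised for Gaussian measures by Ritter (1990) and Wasilkowski (1992). Much of this work concerns Brownian motion. Calvin (2007) gives a lower bound there, and Calvin, Hefter and Herzwurm (2017) and Grill, Valko and Munos (2018) give upper bounds. I know of no earlier matching bounds for an analytic prior.

Several tools are borrowed. Counting evaluations through Gram determinants follows Srinivas et al.\ (2010), and the sequences I count resemble those defining the eluder dimension of Russo and Van Roy (2013). Lemma \ref{lem:power} uses the theorem of Ohsawa and Takegoshi (1987) in the manner of Demailly (1992). It is a quantitative form of the comparison between simple and high-order vanishing due to Waldschmidt (1977) and Skoda (1977). Proposition \ref{prop:ties} rests on the quantitative Sard theorem of Yomdin (1983).

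\section{Model}

\noindent\textbf{Setting} Let $D=[-1,1]^d$. The landscape $f$ is a centered Gaussian process with covariance
\[
K(x,y)=\int_{\R^d}e^{i\omega\cdot(x-y)}S(\omega)\,d\omega,
\]
where $S$ is an even probability density. Other boxes and variances reduce to this case by scaling. Positive constants $c,C$ depend only on $d$ and $S$, and may change between appearances.

\begin{assumption}\label{as}
One of the following holds.
\begin{itemize}
\item[(E)] $\int e^{c|\omega|^\beta}S(\omega)d\omega<\infty$ for some $\beta>1$, and $S\ge c$ near the origin. In this case set $h(J)=J\log(eJ)$.
\item[(S)] $\int e^{c|\omega|}S(\omega)d\omega<\infty$, and $S(\omega)\ge ce^{-C|\omega|}$ for all $\omega$. In this case set $h(J)=J$.
\end{itemize}
\end{assumption}

\noindent I impose Assumption \ref{as} throughout. Kernels of type (E) are entire, and include the sinc kernel and the Gaussian kernel with arbitrary length scales. Kernels of type (S) are analytic in a strip, and include the rational quadratic kernels $(1+|x-y|^2/l^2)^{-\alpha}$ with $\alpha,l>0$. The rates are expressed through
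\[
\Psi(n)=n\,h(n^{1/d}).
\]

\medskip
\noindent\textbf{Strategies and Regret} A strategy picks $x_{t+1}\in D$ as a measurable function of $f(x_1),\dots,f(x_t)$ and an independent random seed. Let $\F_t$ denote this information, and put
\[
M_t=\max_{i\le t}f(x_i),\qquad r_t=\max_Df-M_t.
\]
Allowing the searcher to recommend an unevaluated point is worth at most one more evaluation, and so changes none of the rates.

\medskip
\noindent\textbf{Beliefs} Let $H$ be the reproducing kernel Hilbert space of $K$. For a finite $Z\subset D$, let $K_Z$ be the covariance matrix of $(f(z))_{z\in Z}$. The standard deviation of $f(x)$ given these values is
\begin{equation}\label{eq:sd}
\sigma_Z(x)=\sup\{v(x):\|v\|_H\le1,\ v=0\text{ on }Z\}.
\end{equation}
The same formula, applied to a derivative of $v$, gives the conditional standard deviation of that derivative of $f$. If $Z=\{z_1,\dots,z_m\}$, then $\det K_Z=\prod_i\sigma_{\{z_1,\dots,z_{i-1}\}}(z_i)^2$.

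Given $\F_t$, the process $f$ is Gaussian with mean $\mu_t\in H$ and standard deviation $\sigma_t=\sigma_{\{x_1,\dots,x_t\}}\le1$, which is positive at all unevaluated points. If no point is repeated, the \emph{innovations} $\zeta_t=(f(x_t)-\mu_{t-1}(x_t))/\sigma_{t-1}(x_t)$ are independent standard normals. The Gaussian updating formula gives
\begin{equation}\label{eq:innov}
|\mu_t-\mu_{t-1}|\le|\zeta_t|\,\sigma_{t-1},\qquad \|\mu_t\|_H^2=\zeta_1^2+\dots+\zeta_t^2.
\end{equation}
In lower bounds I assume that no point is repeated. This loses nothing, since a repetition can be replaced by a new evaluation whose result is ignored.

\medskip
\noindent\textbf{Expected Improvement} This strategy starts at any $x_1$ and lets $x_{t+1}$ maximize
\[
\EI_t(x)=\E[(f(x)-M_t)_+\mid\F_t]
\]
over $D$, with ties broken measurably. It never repeats a point. Write $I_t=\max_D\EI_t$.

\subsection{Warm-Up: Flat Landscapes}

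The lower bound needs one fact about the kernel. Let $\mathcal P_J$ be the real polynomials of degree at most $J\ge1$, and let $\|\cdot\|_\infty$ be the supremum norm on $D$. Appendix \ref{app:poly} shows that
\begin{equation}\label{eq:polylower}
\sigma_Z(x)\ge e^{-Ch(J)}\,|Q(x)|/\|Q\|_\infty\quad\text{for $x\in D$ and nonzero $Q\in\mathcal P_J$ vanishing on $Z$.}
\end{equation}

Fix any strategy and take $J=\lceil(d!\,n)^{1/d}\rceil$, so that $\dim\mathcal P_J>n$. Some nonzero $Q\in\mathcal P_J$ vanishes at $x_1,\dots,x_n$. Hence a maximizer $x^\circ$ of $\sigma_n$ satisfies $\sigma_n(x^\circ)\ge s:=e^{-Ch(J)}$.

With probability at least $(cs/\sqrt n)^n$, the first $n$ innovations all lie in $[-s/\sqrt n,s/\sqrt n]$. In that event $\|\mu_n\|_\infty\le\|\mu_n\|_H\le s$, and in particular $M_n\le s$. Given such a history, $f(x^\circ)\ge2s$ with at least the probability that a standard normal exceeds $3$. Thus $\E r_n\ge cs(cs/\sqrt n)^n$, which proves the following.

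\begin{proposition}\label{prop:lower}
Every strategy has $\E r_n\ge e^{-C\Psi(n)}$.
\end{proposition}

\section{Using Analyticity to Count Evaluations}

The upper bounds rest on three propositions that make no reference to a strategy. Call a finite set $Z\subset D$ \emph{$\delta$-separated} if all eigenvalues of $K_Z$ are at least $\delta^2$.

\begin{proposition}\label{prop:amplify}
For every $b\ge1$ there are $C_b,\delta_b>0$ with the following property. If $\delta<\delta_b$ and $A\subset D$ satisfies $|A|\le1/\delta$ and $\det K_A\ge\delta^{2b|A|}$, then $A$ has a $\delta$-separated subset with at least $|A|/C_b$ points.
\end{proposition}

\noindent In words, if the points of $A$ carry distinct information at the very fine precision $\delta^b$, then a fixed fraction of them do so at the coarse precision $\delta$. The fraction does not depend on how the points are arranged. They may cluster, or lie along a curve.

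The second proposition concerns ties. To treat boundary and interior maxima together, I write $x=\sin\theta$ coordinatewise, with $\theta\in[-\pi/2,\pi/2]^d$, and define $g=f\circ\sin$ on all of $\R^d$. Call $x$ \emph{$\eps$-critical} if $|\nabla g(\theta)|\le\eps$. Fix
\[
N=12d+20,\qquad k=N+2,\qquad \gamma=\frac1{3d+3}.
\]

\begin{proposition}\label{prop:ties}
Let $\delta$ be sufficiently small, let $\eps=\delta^N$, and let $q$ be a positive integer with $2q\le1/\delta$. The following event has probability at most $\eps^{q/2}$: $\|g\|_{C^k}\le1/\delta$, and some $\delta$-separated set of $2q$ points consists of $\eps$-critical points whose values are covered by $q$ intervals of length $\eps$.
\end{proposition}

\noindent A tie of width $\eps$ is surprising only if the values could have differed by much more than $\eps$. The points visited by a search at precision $\eps$ come with no such guarantee. Proposition \ref{prop:amplify} supplies it.

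The third proposition combines the first two across precisions. Given constants $c_0,\kappa>0$, define
\[
\eps_j=\exp\big(-2^jc_0h(n^{1/d})\big),\qquad q_j=\lceil\kappa n2^{-j}\rceil,\qquad j^*=\lfloor\kappa n\rfloor.
\]

\begin{proposition}\label{prop:count}
There are $c_0,\kappa>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-c\Psi(n)}$. There are no points $y_1,\dots,y_p\in D$ and numbers $w_1,\dots,w_p$, with $n/3\le p\le n$, such that:
\begin{itemize}
\item[(i)] $\sigma_{\{y_1,\dots,y_{i-1}\}}(y_i)\ge w_i>\eps_{j^*}$ for every $i$;
\item[(ii)] for each $0\le j<j^*$, the points with $w_i\in(\eps_{j+1},\eps_j]$ are $\eps_j^\gamma$-critical, and their values are covered by $q_j$ intervals of length $\eps_j^\gamma$.
\end{itemize}
\end{proposition}

\noindent One can think of $\Psi(n)$ as a budget of log-probability. Each time the precision is squared, the price of a tie doubles and the number of affordable ties is halved. The total over all precisions is therefore of order $n$.

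\section{Expected Improvement and Optimal Regret}

\begin{theorem}\label{thm:main}
For all large $n$,
\[
e^{-C\Psi(n)}\ \le\ \inf_{\text{strategies}}\E r_n\ \le\ \E r_n^{\EI}\ \le\ e^{-c\Psi(n)},
\]
where $r_n^{\EI}$ is the regret of expected improvement. The exponent $\Psi(n)$ has order $n^{1+1/d}\log n$ in case (E) and order $n^{1+1/d}$ in case (S).
\end{theorem}

\noindent Equivalently, the number of evaluations needed for expected regret $\eps$ has order
\[
\left(\frac{\log(1/\eps)}{\log\log(1/\eps)}\right)^{d/(d+1)}\quad\text{in case (E)},\qquad \big(\log(1/\eps)\big)^{d/(d+1)}\quad\text{in case (S)}.
\]
Expected improvement looks one step ahead and does not know the horizon. Even so, it needs at most a constant multiple of the evaluations used by the solution to the full dynamic program.

Two features of the rule complicate the use of Proposition \ref{prop:count}. First, it may evaluate a point whose value is almost known, merely to collect an improvement. I handle this by grouping evaluations in pairs: if neither member of a pair was uncertain, little improvement can remain. Second, it may settle near a false peak and later find a better one, so that the values it samples lie at several heights. Each such discovery is a surprise under the searcher's own beliefs, and its probability is charged to the same budget as the ties. This is why condition (ii) allows several intervals.

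\section{Typical Landscapes}

Expected regret is governed by rare events, so it says little about a typical run. The same counting argument settles this question too. Define the \emph{optimistic strategy} by letting $x_{t+1}$ maximize $\mu_t+t^2\sqrt{\sigma_t}$. It is an upper confidence bound rule with an enlarged bonus for uncertainty.

\begin{theorem}\label{thm:typical}
\begin{itemize}
\item[(a)] Under the optimistic strategy, $\Prob\big(r_n>\exp(-e^{cn})\big)\le e^{-c\Psi(n)}$ for all large $n$. In particular, almost surely $r_n\le\exp(-e^{cn})$ for all large $n$.
\item[(b)] Under any strategy, almost surely on the event $\max_{\partial D}f<\max_Df$, there is a finite random $\Lambda$ such that $r_n\ge\exp(-\Lambda2^n)$ for all $n$.
\end{itemize}
\end{theorem}

\noindent Thus an interior maximum can be found to precision $\eps$ with of order $\log\log(1/\eps)$ evaluations, and no fewer. Some restriction is needed in (b), since a maximum at a corner can be found exactly.

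\section{Conclusion}

For the analytic priors studied here, the expected difficulty of global optimization is set by the chance that the landscape is too flat to read. Expected improvement reaches this limit without tuning.

The results identify the order of the exponent, but not its leading constant or the dependence of that constant on $d$. They also assume a correctly specified prior, exact arithmetic and exact maximization of the acquisition function. Since analytic kernels produce badly conditioned matrices, the rates measure the information in the evaluations and not the cost of processing them.

\appendix

\section{Polynomial Approximation}\label{app:poly}

The space $H$ consists of the real functions $v(x)=\int e^{i\omega\cdot x}\psi(\omega)S(\omega)d\omega$, with $\|v\|_H=\|\psi\|_{L^2(S)}$. I use the standard fact, which follows from the Chebyshev expansion, that the absolute values of the coefficients of $Q\in\mathcal P_J$ sum to at most $C^J\|Q\|_\infty$.

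\begin{lemma}\label{lem:poly}
For every integer $J\ge1$:
\begin{itemize}
\item[(a)] There is a linear map $\Pi_J:H\to\mathcal P_J$ with $\|v-\Pi_Jv\|_\infty\le Ce^{-ch(J)}\|v\|_H$.
\item[(b)] There is a smooth $\chi_J$, with $\chi_J\ge e^{-Ch(J)}$ on $D$, such that $\|\chi_JQ\|_H\le e^{Ch(J)}\|Q\|_\infty$ for all $Q\in\mathcal P_J$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Cauchy--Schwarz, a unit vector $v\in H$ has a holomorphic extension with $|v(z)|^2\le\int e^{2|\omega||\operatorname{Im}z|}S(\omega)d\omega$. Let $m(\rho)$ be the resulting bound for $|v|$ on the product of $d$ Bernstein ellipses with parameter $\rho>1$. The Chebyshev coefficient of $v$ with multi-index $\alpha$ is at most $2^dm(\rho)\rho^{-|\alpha|}$. Let $\Pi_J$ keep the terms with $|\alpha|\le J$. The error is at most $Cm(\rho)\rho^{-J/2}$, uniformly for $\rho$ bounded away from $1$.

In case (S), fix $\rho$ close enough to $1$ that $m(\rho)$ is finite. In case (E), Young's inequality gives $m(\rho)\le\exp(C\rho^{\beta'})$ with $\beta'=\beta/(\beta-1)$, and I take $\rho=2J^{1/\beta'}$.

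(b) For $r\in(0,1]$, let $\chi_J(x)=\prod_i(\sin(rx_i)/(rx_i))^{J+1}$, which is at least $e^{-CJ}$ on $D$. The Fourier transform of $\chi_JQ$ is supported in $[-r(J+1),r(J+1)]^d$. For $|\alpha|\le J$,
\[
|x^\alpha\chi_J(x)|\le r^{-J}\prod_i\left|\frac{\sin(rx_i)}{rx_i}\right|,
\]
so $\|\chi_JQ\|_{L^2(\R^d)}\le C^Jr^{-J-d/2}\|Q\|_\infty$. By Plancherel's theorem, $\|\chi_JQ\|_H$ is at most $C$ times this quantity, divided by the square root of the infimum of $S$ on that cube. In case (S) take $r=1$. In case (E) take $r=c/(J+1)$ with $c$ small.
\end{proof}

Inserting $\chi_JQ/\|\chi_JQ\|_H$ into (\ref{eq:sd}) proves (\ref{eq:polylower}).

The next lemma uses the theorem of Ohsawa and Takegoshi (1987) in the following form, obtained by applying their hyperplane statement $d$ times. Let $\mathbb B$ be the unit ball of $\mathbb C^{d+1}$, let $\varphi$ be plurisubharmonic on $\mathbb B$, and let $L$ be a complex line through the origin. A holomorphic $F_0$ on $L\cap\mathbb B$ with $\int_{L\cap\mathbb B}|F_0|^2e^{-\varphi}<\infty$ has a holomorphic extension $F$ to $\mathbb B$ with
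\begin{equation}\label{eq:OT}
\int_{\mathbb B}|F|^2e^{-\varphi}\le C\int_{L\cap\mathbb B}|F_0|^2e^{-\varphi},
\end{equation}
where $C$ depends only on $d$.

\begin{lemma}\label{lem:power}
There is a constant $C_1$ with the following property. Let $a,J\ge1$ be integers and let $Z\subset D$ be finite. If $P\in\mathcal P_{aJ}$ and all its derivatives of order less than $a(d+1)$ vanish on $Z$, then
\[
|P(x)|\le\big(e^{C_1h(J)}\sigma_Z(x)\big)^a\,\|P\|_\infty\qquad\text{for all }x\in D.
\]
\end{lemma}

\begin{proof}
Assume $P(x)\ne0$. Let $\hat P(z_0,z)=z_0^{aJ}P(z/z_0)$, a homogeneous polynomial on $\mathbb C^{d+1}$. Scale $P$ so that $\sup_{\mathbb B}|\hat P|=1$, which forces $\|P\|_\infty\ge C^{-aJ}$. Put $\hat x=(1,x)/|(1,x)|$ and $p=|\hat P(\hat x)|>0$. By homogeneity,
\begin{equation}\label{eq:p}
|P(x)|\le C^{aJ}p\,\|P\|_\infty.
\end{equation}

Apply (\ref{eq:OT}) with $\varphi=(2/a)\log|\hat P|$, $L=\mathbb C\hat x$ and $F_0(t\hat x)=t^J$. The integrand on the right is the constant $p^{-2/a}$. Let $\hat Q$ be the homogeneous part of degree $J$ of the extension $F$. It is the average of $e^{-iJ\vartheta}F(e^{i\vartheta}\,\cdot)$ over $\vartheta$, and $\varphi$ is invariant under these rotations. Hence
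\[
\hat Q(\hat x)=1,\qquad\int_{\mathbb B}|\hat Q|^2|\hat P|^{-2/a}\le Cp^{-2/a}.
\]

This has two consequences. First, since $|\hat P|\le1$, the mean value inequality gives $|\hat Q|\le Cp^{-1/a}$ on $\frac12\mathbb B$. Second, let $\xi\in\mathbb B$ be a nonzero multiple of $(1,z)$ with $z\in Z$. Then $\hat P$ vanishes to order at least $a(d+1)$ at $\xi$. Near $\xi$, the weight $|\hat P|^{-2/a}$ is therefore at least a positive multiple of $|\cdot-\xi|^{-2(d+1)}$, which is not locally integrable in $\mathbb C^{d+1}$. So $\hat Q(\xi)=0$.

It follows that $Q=\operatorname{Re}\hat Q(1,\cdot)\in\mathcal P_J$ vanishes on $Z$, with $Q(x)\ge1$ and $\|Q\|_\infty\le C^Jp^{-1/a}$. By (\ref{eq:polylower}), $p^{1/a}\le e^{Ch(J)}\sigma_Z(x)$. Substitute this into (\ref{eq:p}).
\end{proof}

\section{Proofs}

I use three standard facts. Since $S$ has all moments, $\|v\|_{C^k}\le C\|v\|_H$ for $v\in H$. The process $f$ has smooth sample paths, and Fernique's theorem gives $\Prob(\|g\|_{C^k}>u)\le Ce^{-cu^2}$. Finally, if $G:\R^d\to\R$ has Hessian norm at most $\Lambda$, a gradient step shows that
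\begin{equation}\label{eq:grad}
|\nabla G(\theta)|^2\le2\Lambda\big(\sup G-G(\theta)\big).
\end{equation}
Given $\F_t$, adding an independent centered Gaussian process to $f-\mu_t$ restores the law of $f$. By Jensen's inequality, its Lipschitz constant on $D$ therefore satisfies
\begin{equation}\label{eq:lip}
\E[\operatorname{Lip}(f-\mu_t)\mid\F_t]\le C.
\end{equation}
Note also that $\Psi(n)=o(n^3)$, and that any fixed positive power of $1/\eps_0$ eventually exceeds any fixed power of $n$. Estimates below that hold ``for large $n$'' are thus uniform in $j$.

\begin{lemma}\label{lem:det}
Let $V\subset H$ be a closed subspace of codimension at most $m$, and let $A\subset D$ be finite. Suppose $|v(x)|\le\eta\|v\|_H$ for all $v\in V$ and $x\in A$. If $\det K_A\ge\eps^{2|A|}$ and $2\eta<\eps^2\le1$, then $|A|\le2m$.
\end{lemma}

\begin{proof}
Suppose $p=|A|>2m$. Projecting the functions $K(\cdot,x)$ onto $V^\perp$ and $V$ writes $K_A$ as a sum of two positive semidefinite matrices. The first has rank at most $m$, and the second has trace at most $p\eta^2$. So the $p-m$ smallest eigenvalues of $K_A$ sum to at most $p\eta^2$, while the other $m$ sum to at most $p$. By the arithmetic--geometric mean inequality,
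\[
\det K_A\le\Big(\frac pm\Big)^m\Big(\frac{p\eta^2}{p-m}\Big)^{p-m}\le2^p\eta^{2(p-m)}\le(2\eta)^p<\eps^{2p},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amplify}]
Assume $A$ is nonempty. Choose $Z\subset A$ to maximize $\delta^{-|Z|}\det K_Z$, with the value $1$ for the empty set. Then $Z$ is nonempty. Adding a point does not raise the objective, so $\sigma_Z\le\delta^{1/2}$ on $A$. Removing a point does not raise it either, so each diagonal entry of $K_Z^{-1}$ is at most $1/\delta$. Thus $\operatorname{tr}K_Z^{-1}\le\delta^{-2}$, and $Z$ is $\delta$-separated.

Let $J$ be the largest integer with $e^{C_1h(J)}\le\delta^{-1/4}$. For small $\delta$, $h(J)\ge c\log(1/\delta)$. For an integer $a$, let $V$ consist of those $v\in H$ for which all derivatives of $\Pi_{aJ}v$ of order less than $a(d+1)$ vanish on $Z$. Its codimension is at most $(a(d+1))^d|Z|$. For a unit vector $v\in V$ and $x\in A$, Lemmas \ref{lem:poly}(a) and \ref{lem:power} give
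\[
|v(x)|\le Ce^{-ch(aJ)}+C\delta^{a/4}\le C\delta^{ca},
\]
since $h(aJ)\ge ah(J)$. These constants do not depend on $a$. Choose $a$, depending on $b$, so that the right side is at most $\delta^{3b}$ for small $\delta$. Lemma \ref{lem:det} with $\eps=\delta^b$ and $\eta=\delta^{3b}$ gives $|A|\le2(a(d+1))^d|Z|$.
\end{proof}

The next proof uses the following theorem of Yomdin (1983); see also Yomdin and Comte (2004, Chapter 1). There is an integer $Y=Y(d,k)$ such that, for every polynomial $P$ of degree at most $k$, every ball of radius $r$ and every $\eta>0$, the values of $P$ at the points of the ball where $|\nabla P|\le\eta$ are covered by $Y$ intervals of length $\eta r$.

\begin{proof}[Proof of Proposition \ref{prop:ties}]
Write $m=2q\le1/\delta$.

\emph{Step 1: Fixing approximate locations.} Fix a $\delta^3$-net of $[-\pi/2,\pi/2]^d$ with at most $C\delta^{-3d}$ points. On the event in question, move the angular coordinates of the $m$ points to nearest net points $\theta_1,\dots,\theta_m$. A set $\{z_i\}$ is $\delta$-separated exactly when the map $u\mapsto\sum_iu_iK(\cdot,z_i)$ from $\R^m$ to $H$ has least singular value at least $\delta$. The move changes this map by at most $C\delta^3\sqrt m\le\delta/2$, so the points $\sin\theta_i$ are $\delta/2$-separated.

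Assign each index to one of $q$ groups, according to an interval containing the original value. There are at most $\delta^{-(3d+2)m}$ choices of net points and groups. Fix one in which the net points are $\delta/2$-separated.

\emph{Step 2: Isolating $m$ coordinates.} The vector $u=(g(\theta_i))_{i\le m}$ has density at most $\delta^{-m}$. Write $g=R+L_u$, where $L_u=\E[g\mid u]$ is linear in $u$ and $R$ is independent of $u$. Here $L_u=v\circ\sin$ for some $v$ with $\|v\|_H\le2|u|/\delta\le2\delta^{-3/2}|u|_\infty$. Therefore
\begin{equation}\label{eq:L}
L_u(\theta_i)=u_i,\qquad|\nabla L_u|\le\delta^{-2}|u|_\infty.
\end{equation}
Condition on $R$, and put $g_u=R+L_u$ for $u\in\R^m$. Let $U$ be the set of $u$ for which $\|g_u\|_{C^k}\le1/\delta$ and there are points $\theta_i'$ such that
\[
|\theta_i'-\theta_i|\le\delta^3,\qquad|\nabla g_u(\theta_i')|\le\eps,\qquad|g_u(\theta_i')-g_u(\theta_l')|\le\eps\ \text{ if $i,l$ share a group.}
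\]
This is a compact subset of $[-1/\delta,1/\delta]^m$, and it remains to bound its volume.

\emph{Step 3: Refining a cube.} Let $\Gamma$ be a cube of side $\lambda$, with $\eps\le\delta\lambda$. I claim that $U\cap\Gamma$ is covered by $(38Y)^m\delta^{-q}$ cubes of side $\delta\lambda$.

Fix $u^0\in U\cap\Gamma$, and let $P_i$ be the Taylor polynomial of $g_{u^0}$ of degree $k-1$ at $\theta_i$. Within distance $\delta^3$ of $\theta_i$, it matches the value and gradient of $g_{u^0}$ up to $C\delta^{3(k-1)-1}\le\eps$. Take any $u\in U\cap\Gamma$, with its points $\theta_i'$. Applying (\ref{eq:L}) to $u-u^0$ gives
\[
|\nabla P_i(\theta_i')|\le3\delta^{-2}\lambda,\qquad|g_u(\theta_i')-P_i(\theta_i')-(u_i-u_i^0)|\le2\delta\lambda.
\]
By Yomdin's theorem, $P_i(\theta_i')$ lies in one of $Y$ intervals of length $3\delta\lambda$ that do not depend on $u$. Hence $|g_u(\theta_i')-u_i-a_i|\le4\delta\lambda$ for some $a_i$ from a fixed list of $Y$ numbers. For $i,l$ in the same group, this yields
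\[
|u_i+a_i-u_l-a_l|\le9\delta\lambda.
\]
There are at most $Y^m$ choices of $(a_i)$. There are at most $(2/\delta)^q$ ways to locate one coordinate from each group within an interval of length $\delta\lambda$. These choices confine every $u_i$ to an interval of length $19\delta\lambda$, which proves the claim.

\emph{Step 4: Iterating.} Apply the claim $N+1$ times, beginning with side $2/\delta$ and ending with side $2\eps$. For small $\delta$,
\[
\operatorname{vol}(U)\le(38Y)^{m(N+1)}\delta^{-q(N+1)}(2\eps)^m\le\delta^{-2m}\eps^q.
\]
Multiplying by the density bound and the number of choices in Step 1 bounds the probability by $\delta^{-(3d+5)m}\eps^q=\eps^{q/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Suppose (i) holds. Conditioning on fewer points can only increase a variance. So any set $A$ of points $y_i$ with $w_i>\eps$ satisfies $\det K_A\ge\eps^{2|A|}$.

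First consider the points with $w_i>\eps_0$. Let $J=\lfloor(n/12)^{1/d}\rfloor-1$ and $V=\ker\Pi_J$, which has codimension at most $(J+1)^d\le n/12$. By Lemma \ref{lem:poly}(a), the first hypothesis of Lemma \ref{lem:det} holds with $\eta=Ce^{-ch(J)}$. Choose $c_0$ so small that $2\eta<\eps_0^2$ for large $n$. Then there are at most $n/6$ such points.

Next let $A_j$ be the set of points with $w_i\in(\eps_{j+1},\eps_j]$. Put $\delta_j=\eps_j^{\gamma/N}$ and $b=2N/\gamma$, so that $\eps_{j+1}=\delta_j^b$. For large $n$, $1/\delta_j\ge n^2$. Discard the event $\|g\|_{C^k}>n^2$ and, for each $j<j^*$, the event in Proposition \ref{prop:ties} with $\delta=\delta_j$ and $q=q_j$. For $\kappa\le1$, their total probability is at most
\[
Ce^{-cn^4}+\sum_{j<j^*}\eps_j^{\gamma q_j/2}\le Ce^{-cn^4}+n\,e^{-\gamma\kappa c_0\Psi(n)/2}.
\]
Outside these events, (ii) forces $|A_j|<2C_bq_j$. Otherwise Proposition \ref{prop:amplify} would give a $\delta_j$-separated subset of $A_j$ with at least $2q_j$ points, and any $2q_j$ of them would form a discarded configuration.

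Since $\sum_{j<j^*}q_j\le3\kappa n$, the sets $A_j$ together contain at most $6C_b\kappa n$ points. This is less than $n/6$ if $\kappa$ is small. Then $p<n/3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, run expected improvement, let $n$ be large, and put $B=n^2$.

\emph{Step 1: Consequences of the rule.} Where $\sigma_t>0$, $\EI_t=\sigma_t\,\tau((\mu_t-M_t)/\sigma_t)$, with $\tau(z)=\E(z+\zeta)_+$ and $\zeta$ standard normal. The function $\tau$ is increasing, with $z_+\le\tau(z)\le z_++1$ and $\tau(-1)>1/13$. Also $\tau(-z)\le e^{-z^2/2}$ for $z\ge0$. It follows that
\begin{gather}
(\mu_t-M_t)_+\le\EI_t\le(\mu_t-M_t)_++\sigma_t\quad\text{on }D,\label{eq:e1}\\
\mu_t+\sigma_t\le M_t+14I_t\quad\text{on }D,\label{eq:e2}\\
\mu_t(x_{t+1})\ge M_t-B\sigma_t(x_{t+1})\quad\text{whenever }I_t>e^{-n^3}.\label{eq:e3}
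\end{gather}
For (\ref{eq:e2}), note that at a point where $\mu_t+\sigma_t>M_t$, we have $\sigma_t\le13I_t$ and $\mu_t\le M_t+I_t$.

Next, bound $\max_Df$ by the maximum over an $\eta$-net plus $\eta\operatorname{Lip}f$. By (\ref{eq:lip}), for $\eta\le1$,
\[
\E[r_t\mid\F_t]\le C\eta^{-d}I_t+C\eta(1+\|\mu_t\|_H).
\]
Taking $\eta=I_t^{1/(d+1)}=I_t^{3\gamma}$ gives
\begin{equation}\label{eq:post}
\E[r_t\mid\F_t]\le CB\,I_t^{3\gamma}\quad\text{whenever $I_t\le1$ and $\|\mu_t\|_H\le B$.}
\end{equation}

\emph{Step 2: The number of heights.} Fix $j<j^*$. Call a time $t$ \emph{$j$-calm} if $I_t\le4B\eps_j$ and $\|\mu_t\|_H\le B$. At such a time, (\ref{eq:post}) and Markov's inequality give
\[
\Prob(r_t>\eps_j^\gamma/2\mid\F_t)\le\eps_j^\gamma.
\]
Let $T_1$ be the first $j$-calm time, and let $T_{i+1}$ be the first $j$-calm time $t$ with $M_t>M_{T_i}+\eps_j^\gamma/2$. These are stopping times, and $T_{i+1}<\infty$ requires $r_{T_i}>\eps_j^\gamma/2$. Hence $\Prob(T_{q_j+1}<\infty)\le\eps_j^{\gamma q_j}$. Summing over $j$, the following holds with probability at least $1-e^{-c\Psi(n)}$:
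\begin{itemize}
\item[(G1)] For every $j<j^*$, the values of $M_t$ at $j$-calm times are covered by $q_j$ intervals of length $\eps_j^\gamma/2$.
\end{itemize}

\emph{Step 3: Pairing evaluations.} For even $t$ with $2\le t\le n-1$, define
\[
w_t=\max\{\sigma_{t-1}(x_t),\sigma_{t-1}(x_{t+1})\},
\]
and let $y_t=\sin\theta_t\in\{x_t,x_{t+1}\}$ attain this maximum. The point $y_t$ is $\F_t$-measurable. By Gaussian tail bounds, the following both hold with probability at least $1-e^{-cn^4}$:
\begin{itemize}
\item[(G2)] $\zeta_1^2+\dots+\zeta_n^2\le B^2$.
\item[(G3)] For each such $t$, every partial derivative of $g$ at $\theta_t$ is within $B$ conditional standard deviations of its conditional mean given $\F_t$.
\end{itemize}
Suppose that (G1)--(G3) hold and that $I_t>e^{-n^3}$ for all $1\le t\le n-1$. I show that the pairs $(y_t,w_t)$, of which there are at least $n/3$, then satisfy (i) and (ii) of Proposition \ref{prop:count}.

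Fix an even $t$ and write $w=w_t$ and $y=y_t$. By (\ref{eq:e1}) and (G2),
\[
M_t-M_{t-1}\ge(\mu_{t-1}(x_t)-M_{t-1})_+-Bw\ge I_{t-1}-(B+1)w.
\]
Together with (\ref{eq:innov}) and (\ref{eq:e1}), this gives
\[
\mu_t(x_{t+1})\le M_{t-1}+I_{t-1}+Bw\le M_t+(2B+1)w.
\]
Using (\ref{eq:e1}) once more,
\begin{equation}\label{eq:pair}
I_t\le4Bw.
\end{equation}
In particular $w>e^{-n^3}/(4B)>\eps_{j^*}$. The points $y_2,y_4,\dots,y_{t-2}$ are among $x_1,\dots,x_{t-1}$, and $w=\sigma_{t-1}(y)$. This proves (i).

\emph{Step 4: Values and gradients.} I claim that $\mu_t(y)\ge M_t-2Bw$. If $y=x_{t+1}$, this follows from (\ref{eq:e3}). If $y=x_t$, then (\ref{eq:e3}) at time $t-1$ and (G2) give $\mu_t(y)=f(x_t)\ge M_{t-1}-2Bw$, and $M_t=\max\{M_{t-1},f(x_t)\}$.

In both cases $|f(y)-\mu_t(y)|\le Bw$ and $\mu_t(y)\le M_t+I_t$. Therefore
\begin{equation}\label{eq:value}
|f(y)-M_t|\le5Bw.
\end{equation}

Now let $v\in H$ have norm at most $1$ and vanish at $x_1,\dots,x_t$. By (\ref{eq:sd}), (\ref{eq:e2}) and (\ref{eq:pair}), the function $\mu_t+v$ is at most $M_t+56Bw$ on $D$. At $y$ it is at least $M_t-3Bw$. Its norm in $H$ is at most $B+1$, so (\ref{eq:grad}) gives
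\[
\big|\nabla\big((\mu_t+v)\circ\sin\big)(\theta_t)\big|\le CB\sqrt w.
\]
The case $v=0$ bounds the conditional mean of $\nabla g(\theta_t)$. Subtracting that case and taking the supremum over $v$ bounds the conditional standard deviation of each coordinate by $CB\sqrt w$. By (G3), $|\nabla g(\theta_t)|\le CB^2\sqrt w$.

Suppose $w\in(\eps_{j+1},\eps_j]$. For large $n$, the last bound makes $y$ an $\eps_j^\gamma$-critical point. By (\ref{eq:pair}) and (G2), the time $t$ is $j$-calm. By (\ref{eq:value}), $f(y)$ is within $5B\eps_j\le\eps_j^\gamma/4$ of one of the intervals in (G1). This proves (ii).

\emph{Step 5: Conclusion.} Let $T$ be the first time with $I_t\le e^{-n^3}$ and $\|\mu_t\|_H\le B$. Steps 2--4 and Proposition \ref{prop:count} show that $\Prob(T\ge n)\le e^{-c\Psi(n)}$. Regret is nonincreasing, and $r_n\le2\|f\|_\infty$, which has a finite second moment. By (\ref{eq:post}) and Cauchy--Schwarz,
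\[
\E r_n\le\E[r_T;\,T<n]+C\,\Prob(T\ge n)^{1/2}\le CBe^{-3\gamma n^3}+Ce^{-c\Psi(n)}.
\]
Since $\Psi(n)=o(n^3)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
(a) Condition on $\F_t$. For $j\ge0$, the set $\{\sigma_t\le2^{-j}\}$ contains a $2^{-j}$-net of itself with at most $C2^{jd}$ points. By (\ref{eq:lip}) and the usual bound for a maximum of Gaussians, the expected supremum of $|f-\mu_t|$ on this set is at most $C2^{-j}\sqrt{j+1}$. Summing over $j$ shows that
\[
W_t=\sup_{\sigma_t(x)>0}\frac{|f(x)-\mu_t(x)|}{\sqrt{\sigma_t(x)}}
\]
has conditional mean at most $C$. Each Gaussian variable in this supremum has variance at most $1$. By Gaussian concentration and Fernique's theorem, with probability at least $1-e^{-cn^4}$ we have $\|g\|_{C^k}\le n^2$ and $W_t\le t^2$ for all $n/2\le t<n$.

On this event, put $y_t=x_{t+1}$ and $w_t=\sigma_t(x_{t+1})$ for these $t$. Then
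\[
\max_Df\le\mu_t(y_t)+t^2\sqrt{w_t}\le f(y_t)+2n^2\sqrt{w_t}.
\]
By (\ref{eq:grad}), $y_t$ is $Cn^2w_t^{1/4}$-critical. Since $\gamma<1/4$, condition (ii) of Proposition \ref{prop:count} holds for large $n$, with a single interval for each $j$. The first inequality in (i) holds as well. So, outside a further event of probability $e^{-c\Psi(n)}$, some $w_t$ is at most $\eps_{j^*}$. Then $r_n\le2n^2\sqrt{\eps_{j^*}}\le\exp(-e^{cn})$. The almost sure statement follows from the Borel--Cantelli lemma.

(b) Let $x=x_{t+1}$, let $e$ be the first coordinate vector, and define
\[
Q(y)=e\cdot(y-x)\prod_{i\le t}\frac{(y-x_i)\cdot(x-x_i)}{|x-x_i|}.
\]
The function $\chi_{t+1}Q$ from Lemma \ref{lem:poly}(b) vanishes at $x_1,\dots,x_t$ and has norm at most $e^{Ch(t+1)}$ in $H$. Its first partial derivative at $x$ is $\chi_{t+1}(x)\prod_i|x-x_i|$. Hence $\partial_1f(x)$ has conditional standard deviation at least $e^{-Ch(t+1)}\prod_i|x-x_i|$. By the bound on a Gaussian density and the Borel--Cantelli lemma, almost surely $\nabla f(x_t)\ne0$ for all $t$, and
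\begin{equation}\label{eq:anti}
|\nabla f(x_{t+1})|\ge e^{-t^2}\prod_{i\le t}|x_{t+1}-x_i|\quad\text{for all large }t.
\end{equation}

Let $\Lambda_0\ge1$ bound both $|\nabla f|$ and its Lipschitz constant on $D$. Put $a_t=|\nabla f(x_t)|/(2\Lambda_0)\in(0,1)$ and $p_t=a_1\cdots a_t$. If $a_{t+1}\ge\frac12\min_{i\le t}a_i$, then $a_{t+1}\ge p_t/2$. Otherwise the Lipschitz bound gives $|x_{t+1}-x_i|\ge a_i$ for every $i\le t$, and (\ref{eq:anti}) applies. In either case,
\[
p_{t+1}\ge e^{-t^2}p_t^2/(2\Lambda_0)\quad\text{for all large }t.
\]
So $2^{-t}\log(1/p_t)$ is bounded, and $a_t\ge p_t\ge\exp(-\Lambda_12^t)$ for a finite random $\Lambda_1$.

If $\max_{\partial D}f<\max_Df$, there is $\rho\in(0,1)$ such that every point with value above $\max_Df-\rho$ is at distance at least $\rho$ from $\partial D$. From such a point, the step $\rho\nabla f/\Lambda_0$ stays in $D$ and raises $f$ by at least $\rho|\nabla f|^2/(2\Lambda_0)$. Therefore $r_n\ge\rho\min_{t\le n}a_t^2$, which proves (b).
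\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bect, J., F. Bachoc and D. Ginsbourger (2019): ``A supermartingale approach to Gaussian process based sequential design of experiments,'' \emph{Bernoulli}, 25.
\item Bull, A. D. (2011): ``Convergence rates of efficient global optimization algorithms,'' \emph{Journal of Machine Learning Research}, 12.
\item Calvin, J. M. (2007): ``A lower bound on complexity of optimization on the Wiener space,'' \emph{Theoretical Computer Science}, 383.
\item Calvin, J. M., M. Hefter and A. Herzwurm (2017): ``Adaptive approximation of the minimum of Brownian motion,'' \emph{Journal of Complexity}, 39.
\item de Freitas, N., A. Smola and M. Zoghi (2012): ``Exponential regret bounds for Gaussian process bandits with deterministic observations,'' \emph{ICML}; arXiv:1206.6457.
\item Demailly, J.-P. (1992): ``Regularization of closed positive currents and intersection theory,'' \emph{Journal of Algebraic Geometry}, 1.
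\item Grill, J.-B., M. Valko and R. Munos (2018): ``Optimistic optimization of a Brownian,'' \emph{NeurIPS}.
\item Iwazaki, S. (2025): ``Gaussian process upper confidence bound achieves nearly optimal regret in noise-free Gaussian process bandits,'' arXiv:2502.19006.
\item Jones, D. R., M. Schonlau and W. J. Welch (1998): ``Efficient global optimization of expensive black-box functions,'' \emph{Journal of Global Optimization}, 13.
\item Kushner, H. J. (1964): ``A new method of locating the maximum point of an arbitrary multipeak curve in the presence of noise,'' \emph{Journal of Basic Engineering}, 86.
\item Mockus, J., V. Tiesis and A. \v{Z}ilinskas (1978): ``The application of Bayesian methods for seeking the extremum,'' in \emph{Towards Global Optimisation 2}, North-Holland.
\item Ohsawa, T. and K. Takegoshi (1987): ``On the extension of $L^2$ holomorphic functions,'' \emph{Mathematische Zeitschrift}, 195.
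\item Ritter, K. (1990): ``Approximation and optimization on the Wiener space,'' \emph{Journal of Complexity}, 6.
\item Russo, D. and B. Van Roy (2013): ``Eluder dimension and the sample complexity of optimistic exploration,'' \emph{NeurIPS}.
\item Skoda, H. (1977): ``Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques,'' \emph{Lecture Notes in Mathematics}, 578.
\item Srinivas, N., A. Krause, S. Kakade and M. Seeger (2010): ``Gaussian process optimization in the bandit setting: no regret and experimental design,'' \emph{ICML}.
\item Vazquez, E. and J. Bect (2010): ``Convergence properties of the expected improvement algorithm with fixed mean and covariance functions,'' \emph{Journal of Statistical Planning and Inference}, 140.
\item Waldschmidt, M. (1977): ``Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables (II),'' \emph{Lecture Notes in Mathematics}, 578.
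\item Wasilkowski, G. W. (1992): ``On average complexity of global optimization problems,'' \emph{Mathematical Programming}, 57.
\item Yarotsky, D. (2013a): ``Examples of inconsistency in optimization by expected improvement,'' \emph{Journal of Global Optimization}, 56.
\item Yarotsky, D. (2013b): ``Univariate interpolation by exponential functions and Gaussian RBFs for generic sets of nodes,'' \emph{Journal of Approximation Theory}, 166.
\item Yomdin, Y. (1983): ``The geometry of critical and near-critical values of differentiable mappings,'' \emph{Mathematische Annalen}, 264.
\item Yomdin, Y. and G. Comte (2004): \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Mathematics, 1834.
\end{list}

\end{document}
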